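\documentclass{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\def\R{{\mathbb R}}
\def\cX{{\mathcal X}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cA{{\mathcal A}}
\def\id{{\rm id}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Generic blow-up for the Euler-Poisson equations]{On the generic blow-up of multidimensional solutions of the repulsive Euler-Poisson equations without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We prove that in every dimension $d\ge 2$ the data for which the pressureless repulsive Euler-Poisson equations with a non-zero background have a global smooth solution form a nowhere dense set in $H^s$, $s>d/2+1$. Neither symmetry nor smallness is assumed. Every such datum has an arbitrarily small, smooth, compactly supported perturbation for which the density blows up at the rate $(T-t)^{-1}$, and this blow-up is stable. In particular, the dimension $d=4$ is no longer exceptional once the radial symmetry is dropped.
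\end{abstract}

\section{Introduction}

We consider the pressureless repulsive Euler-Poisson equations
\begin{equation}\label{EP}
\partial_t n+\Div(nV)=0,\qquad \partial_t V+(V\cdot\nabla)V=\nabla\Phi,\qquad \Delta\Phi=n-1
\end{equation}
for the density $n$, the velocity $V$ and the potential $\Phi$, which depend on $t\ge0$ and $x\in\R^d$. They describe electrostatic oscillations of cold electrons on a uniform background of ions. The force constant and the background density are normalized to one.

Let $E=-\nabla\Phi$, so that $n=1-\Div E$, and let $Q=\nabla\Delta^{-1}\Div$ be the orthogonal projection of $L^2$ onto gradients. Then \eqref{EP} becomes
\begin{equation}\label{VE}
\partial_t V+(V\cdot\nabla)V=-E,\qquad \partial_t E+Q(V\Div E)=QV .
\end{equation}
For $s>d/2+1$ we take the phase space
$$
\cX^s=\{u=(V,E)\in H^s(\R^d;\R^{2d}):\ QE=E,\ \ \inf(1-\Div E)>0\},
$$
an open subset of a Hilbert space. Each $u_0\in\cX^s$ generates a unique maximal solution $u\in C([0,T);\cX^s)$. Its lifespan $T=T(u_0)$ does not depend on $s$, and the first derivatives of $u$ are unbounded if $T<\infty$ (see Sec.~\ref{Der}).

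Rozanova \cite{R} showed that for $d\ge2$, $d\ne4$, \emph{radially symmetric} solutions blow up for all data, except possibly for a very thin class. We prove that blow-up is typical without any symmetry and without the exception $d=4$.

\begin{theorem}\label{MT}
Let $d\ge2$ and $s>d/2+1$. The set $\{u_0\in\cX^s: T(u_0)=\infty\}$ is nowhere dense in $\cX^s$. More precisely, there is an open set $\cB\subset\cX^s$ with the following properties.
\begin{enumerate}
\item[(i)] The lifespan is finite and continuous on $\cB$. For each $u_0\in\cB$ there are $c,C>0$ such that, for $t$ close to $T=T(u_0)$,
$$
\frac{c}{T-t}\le \sup_x n(t,x)\le \frac{C}{T-t}.
$$
\item[(ii)] If $T(u_0)=\infty$, then for every $q$ there are $w\in C_c^\infty$, arbitrarily small in $H^q$, such that $u_0+w\in\cB$.
\item[(iii)] If $d\ne4$, the velocity component of $w$ can be chosen to be a gradient. Hence for $d\ne 4$ the global data are also nowhere dense among the potential flows $\{u_0\in\cX^s: QV_0=V_0\}$.
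\end{enumerate}
\end{theorem}

Thus an open dense set of data, large or small, blows up in a finite time. The range of dimensions is optimal. Indeed, for $d=1$ the solution is global if and only if $(V_0')^2<2n|_{t=0}-1$ everywhere \cite{ELT}, and this holds in a neighborhood of zero. Also, the theorem cannot be extended to all non-zero data. For even $d$ there are steady vortices $V=\Omega(|x|)\,Ix$, $E=\Omega^2(|x|)\,x$, where $\Omega$ is small and compactly supported and $I$ is an orthogonal complex structure.

The theorem has two limitations. The perturbation $w$ is placed far from the origin, so the proof does not apply to the torus. For potential flows in dimension $4$ we obtain a potential perturbation which is small in $C^q$, but not in $H^q$ (Sec.~\ref{Pot}).

The radial problem is now well understood. That oscillations with different periods must cross goes back to Dawson \cite{D}. The argument of \cite{R} is analytical for small data and partly numerical for large ones. Carrillo and Shu \cite{CS} gave an explicit necessary and sufficient condition for global existence of radial solutions with $d\ne4$, for the equivalent system with quadratic confinement. For $d=4$ the radial threshold was found in \cite{R4}, see also \cite{BL}; in this dimension all small radial data are global. These works reduce the problem to ODEs along characteristics.

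Without symmetry there is no such reduction, because $\nabla E$ is a singular integral of the density. Lower bounds for the lifespan were obtained in \cite{Rel}, and non-radial affine solutions, which have infinite energy, were studied in \cite{RT}. Non-symmetric blow-up is known for the attractive force \cite{CT}, and for large data in the presence of pressure \cite{QZ}. We know of no earlier proof of blow-up for an open set of small data for \eqref{EP} with $d\ge2$, or for any small data in $\cX^s$ with $d=4$. By contrast, in $\R^3$ small localized potential flows are global if pressure is added \cite{G}, and also in the pressureless model for ions \cite{EJW}.

The main step below is a blow-up criterion which needs no symmetry and is stable under bounded perturbations (Sec.~\ref{Der}). It remains to find small data which reach it. For $d\ne4$ we use the radial mechanism of \cite{D,R,CS} (Sec.~\ref{Rad}). For $d=4$ we use the centrifugal instability of Rayleigh \cite{Ray}, in its short-wave form (cf.\ \cite{B}), for a small steady vortex (Sec.~\ref{Lin}). The use of approximate solutions of high order on logarithmic time intervals follows Grenier \cite{Gr}; here they are continued almost up to the singularity.

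\section{Radial solutions along characteristics}\label{Rad}

For $d\ge2$ let $\rho(t;v)$ solve
$$
\ddot\rho=\frac{\rho^{1-d}-\rho}{d},\qquad \rho(0)=1,\quad\dot\rho(0)=v .
$$
The potential of this equation is convex and coercive on $(0,\infty)$, so $\rho$ is positive and periodic. Its period $\Pi(v)$ is smooth for $v\ne0$, and
\begin{equation}\label{per}
\Pi(v)=2\pi\Big(1+\frac{(d-1)(d-4)}{24}\,v^2+o(v^2)\Big),\qquad v\to0,
\end{equation}
see \cite[Lemma 4]{R}. This is the classical formula for the anharmonic oscillator $\ddot y+y-\frac{d-1}2y^2+\frac{d^2-1}6y^3=O(y^4)$, $y=\rho-1$.

Fix $g\in C_c^\infty((1,2))$ with $g\ge0$, $\max g=1$. For $\eps>0$ and $p\in[\frac12,1]$ put
$$
X(t,a)=\rho\big(t;\eps g(|a|^p)\big)\,a,\qquad J=\det\nabla X .
$$
As long as $J>0$, the map $X(t,\cdot)$ is a diffeomorphism, and $-\ddot X=\frac1d(1-|a|^d/|X|^d)X$ is the field given by the Gauss law for the density $n\circ X=1/J$. Therefore $V\circ X=\dot X$, $E\circ X=-\ddot X$ define a smooth solution of \eqref{VE}, supported in $\{1\le|x|\le4\}$, with the data
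\begin{equation}\label{raddata}
V_0=\eps g(|x|^p)\,x,\qquad E_0=0 .
\end{equation}
The parameter $p$ serves to make the first zero of $J$ transversal.

\begin{lem}\label{Lrad}
Let $d\ne4$ and $\eps>0$. There are $p\in[\frac12,1]$, $T_*<\infty$ and $c>0$ such that $J>0$ for $t<T_*$, $\min J(T_*,\cdot)=0$, and $\dot J\le-c$ at all points of $[0,T_*]\times\R^d$ where $J\le c$.
\end{lem}

\begin{proof}
We have $J=\rho^d\,(1-p\Lambda(t,|a|^p))$, where
$$
\Lambda(t,b)=-\eps\, b\,g'(b)\,\frac{\partial_v\rho}{\rho}\big(t;\eps g(b)\big)
$$
does not depend on $p$, and $\Lambda(0,\cdot)=0$. By \eqref{per} there is $b$ with $g(b)>0$ and $g'(b)\,\Pi'(\eps g(b))\ne0$. Differentiating $\rho(t+j\Pi(v);v)=\rho(t;v)$ in $v$, we get
$$
\partial_v\rho(t+j\Pi;v)=\partial_v\rho(t;v)-j\,\Pi'(v)\,\dot\rho(t;v),\qquad j\in\mathbb N .
$$
Since $\dot\rho$ takes both signs, $\Lambda(\cdot,b)$ is unbounded from above.

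By Sard's theorem we can choose $p$ so that $1/p$ is a regular value of $\Lambda$. Let $T_*$ be the first time when $\max_b\Lambda=1/p$. At the points of maximum $\partial_b\Lambda=0$ and $\partial_t\Lambda\ge0$, hence $\partial_t\Lambda>0$. So $\dot J<0$ at all zeros of $J$ in $[0,T_*]\times\R^d$, and compactness gives $c$.
\end{proof}

\section{The behavior of derivatives}\label{Der}

We fix $\alpha\in(0,\frac12)$ and $\sigma$ with $d/2+1+\alpha<\sigma<s$, so that $H^\sigma\subset C^{1,\alpha}$. The H\"older seminorm is denoted by $[\,\cdot\,]_\alpha$.

First we recall the energy estimates. For a gradient field $e$,
$$
\int (V\cdot e)\Div e\,dx=-\int\nabla V:\big(e\otimes e-\tfrac12|e|^2\,{\rm Id}\big)\,dx ,
$$
and the linear terms in \eqref{VE} are skew-symmetric. Together with the Kato--Ponce commutator estimate \cite{KP}, this gives
\begin{align}
\frac{d}{dt}\|u\|_{H^S}&\le C\|\nabla u\|_\infty\|u\|_{H^S},\qquad S>d/2+1,\label{E1}\\
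\frac{d}{dt}\|u-\tilde u\|_{L^2}&\le C\big(\|\nabla u\|_\infty+\|\nabla\tilde u\|_\infty\big)\|u-\tilde u\|_{L^2}+\|r\|_{L^2}.\label{E2}
\end{align}
Here $u$ is a solution, while $\tilde u=(\tilde V,\tilde E)$, $Q\tilde E=\tilde E$, satisfies \eqref{VE} up to a residual $r$. As for the Euler equations \cite[Ch.~3]{MB}, these estimates yield local existence, uniqueness and persistence of regularity, and $T<\infty$ implies $\int_0^T\|\nabla u\|_\infty dt=\infty$. The continuity equation keeps $n$ positive. The energy $\int(n|V|^2+|E|^2)\,dx$ is conserved.

\begin{lem}\label{Lapp}
Let $S>\sigma$ and $u_0\in\cX^S$. Let $\tilde u\in C([0,t_0];H^S)\cap C^1([0,t_0];L^2)$ be as in \eqref{E2}, and put
\begin{gather*}
\Gamma=\int_0^{t_0}\|\nabla\tilde u\|_\infty dt,\qquad
\vartheta=\|u_0-\tilde u(0)\|_{L^2}+\int_0^{t_0}\|r\|_{L^2}dt,\\
M=\|u_0\|_{H^S}+\sup_t\|\tilde u\|_{H^S}.
\end{gather*}
There is $C=C(d,\sigma,S)$ such that, if
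$(1+t_0)\,e^{C(\Gamma+1)}\vartheta^{1-\sigma/S}M^{\sigma/S}\le1$,
then $T(u_0)>t_0$ and $\|u-\tilde u\|_{H^\sigma}\le1$ on $[0,t_0]$.
\end{lem}

\begin{proof}
As long as $\|u-\tilde u\|_{H^\sigma}\le(1+t_0)^{-1}$, we have $\int\|\nabla u\|_\infty dt\le\Gamma+C'$. Then \eqref{E1}, \eqref{E2} and interpolation give
$\|u-\tilde u\|_{H^\sigma}\le\frac12e^{C(\Gamma+1)}\vartheta^{1-\sigma/S}M^{\sigma/S}$ for a suitable $C$. The lemma follows by continuity.
\end{proof}

Now we describe the states which are close to breaking. Given $u=(V,E)\in H^\sigma$, $n=1-\Div E$, and a $C^1$ diffeomorphism $X$ of $\R^d$, we denote
$$
F=\nabla X,\quad G=\nabla(V\circ X),\quad J=\det F,\quad J_1=J\,(\Div V)\circ X,\quad \nu=J\,(n\circ X).
$$

\begin{defn}\label{DC}
Let $K\ge1$ and $0<\delta\le1$. We write $u\in\cC(K,\delta)$ if $X$ can be chosen so that $\inf J=\delta$ and
\begin{enumerate}
\item[(a)] $|F|,\,|J_1|,\,|\nu|\le K$ and $|G|\le K\delta^{-\alpha}$ everywhere;
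\item[(b)] $J_1\le-1/K$ and $\nu\ge1/K$ at the points where $J\le1/K$;
\item[(c)] $\|u\|_{L^2}+[F]_\alpha+[G]_\alpha+[\nu]_\alpha\le\exp(K\delta^{-\alpha})$.
\end{enumerate}
\end{defn}

\begin{lem}\label{Lpert}
For all $K$ and $M$ there is $K'=K'(K,M)$ such that $u\in\cC(K,\delta)$ and $\|v\|_{H^\sigma}\le M$ imply $u+v\in\cC(K',\delta)$.
\end{lem}

\begin{proof}
We keep the same $X$. Then $G$ changes by at most $CM$, the functions $J_1$ and $\nu$ change by at most $CMJ$, and $[G]_\alpha$, $[\nu]_\alpha$ change by at most $CM(1+[F]_\alpha)$, where $C=C(K)$. This gives (a) and (c). If $K'\ge 2K\max(1,CM)$, then on the set $\{J\le1/K'\}$ the changes of $J_1$ and $\nu$ are at most $1/(2K)$. This gives (b).
\end{proof}

\begin{prop}\label{Pcrit}
For every $K$ there are $K_*$ and $\delta_*(K)>0$ with the following property. If $u_0\in\cX^s\cap\cC(K,\delta)$ and $\delta\le\delta_*(K)$, then $T=T(u_0)\le2K\delta$. Moreover, for $t<T$ we have $u(t)\in\cC(K_*,m(t))$, where
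$$
K_*^{-1}\le\frac{m(t)}{T-t}\le K_*,\qquad K_*^{-1}\le m(t)\|n(t)\|_\infty\le K_* .
$$
\end{prop}

\begin{proof}
The constants $C$ depend only on $K$, $d$, $\alpha$, and $\delta$ is small in terms of these. Let $\dot X=V(t,X)$, with $X(0)$ taken from Definition \ref{DC}. Then $G=\dot F$, $J_1=\dot J$, the function $\nu$ does not depend on $t$, and $m(t):=\inf J(t,\cdot)>0$ for $t<T$. From $\ddot X=-E\circ X$ and $\Div E=1-n$ we get
\begin{equation}\label{FJ}
\ddot F=-(\nabla E\circ X)\,F,\qquad \ddot J=\nu-J+D^2{\det}(F)[\dot F,\dot F].
\end{equation}
The last term is bounded by $C|F|^{d-2}|\dot F|^2$. Note that $\nabla E$ has dropped out of the equation for $J$. Put
$$
H(t)=(2+t)\,e^{K\delta^{-\alpha}}+\int_0^t(t-t')\,[\ddot F(t')]_\alpha\,dt' ,
$$
so that $1+[\nu]_\alpha+[F]_\alpha\le H$ and $[\dot F]_\alpha\le\dot H$. Consider an interval $[0,t_1]$, $t_1<T$, on which
\begin{equation}\label{boot}
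|F|\le2K,\qquad|\dot J-\dot J(0)|\le\frac1{2K},\qquad H\le\exp(2Km^{-\alpha}).
\end{equation}
These inequalities are strict at $t=0$. We show that they improve.

1. On the set $U=\{a: J(0,a)\le1/K\}$ we have $\dot J\le-1/(2K)$. Since $\inf_UJ(0)=\delta$ and $J>0$, this gives $t_1\le2K\delta$. Outside $U$ we then have $J\ge1/K-C\delta\ge1/(2K)>\delta$. Thus $m=\inf_UJ$. The function $m$ is Lipschitz, and $-(K+1)\le\dot m\le-1/(2K)$ a.e. Consequently
\begin{equation}\label{intm}
\int_0^tm^{-p}dt'\le C_p\,m(t)^{1-p}\quad(p>1),\qquad\int_0^tm^{-p}dt'\le C_p\,\delta^{1-p}\quad(p<1).
\end{equation}

2. For gradient fields with $\Div E=1-n$ we have the Schauder estimate and its logarithmic form (cf.\ \cite[Ch.~3, 4]{MB}):
$$
[\nabla E]_\alpha\le C[n]_\alpha,\qquad
\|\nabla E\|_\infty\le C(1+\|n\|_\infty)\log\big(2+[n]_\alpha+\|E\|_{L^2}\big).
$$
Indeed, the dyadic piece of $\nabla E$ at frequency $2^j$ is bounded by a multiple of each of $1+\|n\|_\infty$, $2^{-j\alpha}[n]_\alpha$ and $2^{j(1+d/2)}\|E\|_{L^2}$. Since $n\circ X=\nu/J$ and $|F^{-1}|\le C/m$, we have $\|n\|_\infty\le K/m$ and $[n]_\alpha\le Cm^{-2-\alpha}H$. Conservation of energy gives $\|E\|_{L^2}^2\le(1+K/\delta)\|u_0\|_{L^2}^2$. Therefore
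\begin{equation}\label{gradE}
\|\nabla E\|_\infty\le Cm^{-1-\alpha},\qquad[\nabla E]_\alpha\le Cm^{-2-\alpha}H .
\end{equation}

3. By \eqref{FJ} and \eqref{gradE}, $\ddot H=[\ddot F]_\alpha\le\omega^2H$ with $\omega=Cm^{-1-\alpha/2}\ge1$. Since $\omega$ increases and $\dot H\ge0$, the function $Z=H+\dot H/\omega$ satisfies $\dot Z\le\omega Z$. By \eqref{intm},
$$
\log Z\le\log3+K\delta^{-\alpha}+Cm^{-\alpha/2}\le\tfrac32Km^{-\alpha}.
$$
Next, $|\ddot F|\le Cm^{-1-\alpha}$. Using \eqref{intm} and \eqref{FJ}, we find successively
$$
|\dot F|\le Cm^{-\alpha},\quad|F-F(0)|\le C\delta^{1-\alpha},\quad|\ddot J|\le Cm^{-2\alpha},\quad|\dot J-\dot J(0)|\le C\delta^{1-2\alpha}.
$$
As $\alpha<\frac12$, all three inequalities in \eqref{boot} have improved. So they hold on $[0,T)$, and $T\le2K\delta$.

4. We have $\|\nabla u\|_\infty\le Cm^{-1-\alpha}$, because $\nabla V\circ X=\dot FF^{-1}$. Since $T<\infty$, it follows that $m(t)\to0$ as $t\to T$. Step 1 now gives the bounds for $m/(T-t)$, and (a), (b) give those for $m\|n\|_\infty$. By \eqref{E2} with $\tilde u=0$ and \eqref{intm}, $\|u(t)\|_{L^2}\le\exp(Cm^{-\alpha})$. Together with steps 1 and 3, this shows that $u(t)\in\cC(K_*,m(t))$.
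\end{proof}

\begin{defn}
The set $\cB$ consists of those $u_0\in\cX^s$ for which $u(t)\in\cC(K,\delta)$ for some $t<T(u_0)$, some $K$ and some $\delta\le\delta_*(K)$.
\end{defn}

By Proposition \ref{Pcrit}, $u_0\in\cB$ if and only if
\begin{equation}\label{star}
\text{for some fixed $K$ the solution visits $\cC(K,\delta)$ with arbitrarily small $\delta$.}
\end{equation}

\begin{corollary}\label{Crad}
For $d\ne4$ the data \eqref{raddata}, with $p$ from Lemma \ref{Lrad}, belong to $\cB$.
\end{corollary}

\begin{proof}
The map $X$ of Sec.~\ref{Rad} is smooth up to $t=T_*$ and equals the identity outside a ball, and $\nu=1$. So Lemma \ref{Lrad} gives \eqref{star} as $t\to T_*$.
\end{proof}

\section{Linearization at a steady vortex in dimension four}\label{Lin}

In this section $d=4$. We write $x=(x^1,x^2)\in\R^2\times\R^2$ and $r_i=|x^i|$. A function is called \emph{symmetric} if it is invariant under $O(2)\times O(2)$, and a map or a vector field is called symmetric if it is equivariant. Symmetric fields are combinations of $e_1=(x^1/r_1,0)$ and $e_2=(0,x^2/r_2)$. For a diffeomorphism $Y$ we put $Y_\#f=(f/\det\nabla Y)\circ Y^{-1}$.

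Let $\zeta=1$ on $[0,1]$, $\zeta=0$ on $[2,\infty)$, and
$\zeta(r)=\big(1+\exp(\frac1{2-r}-\frac1{r-1})\big)^{-1}$ on $(1,2)$. Then $\zeta'<0$ on $(1,2)$, and $\sqrt\zeta$, $\sqrt{-\zeta'}$ are smooth. For small $\eps>0$ put
$$
\chi=-\eps^2\zeta(r_1)\zeta(r_2),\quad E_*=\nabla\chi,\quad n_*=1-\Delta\chi\in[\tfrac12,2],\quad\ell_i=(r_i^3\,\partial_{r_i}\chi)^{1/2}.
$$
The functions $\ell_i\in C_c^\infty$ are supported in $\{r_i\ge1\}$.

Let $Y(t,\cdot)$ be symmetric diffeomorphisms with $Y-\id\in H^\infty$ and $|Y-\id|<\frac12$. Let $E_Y\in L^2$ be the gradient field with $\Div E_Y=1-Y_\#n_*$. Define $\tilde u=(\tilde V,E_Y)$ by
\begin{equation}\label{Vt}
(\tilde V\circ Y)^i=\dot Y^i+\ell_i(a)\,\frac{(Y^i)^\perp}{|Y^i|^2},\qquad i=1,2 .
\end{equation}
The last term is a rotation with constant angular momenta $\ell_i(a)$, and it does not affect a symmetric density. Hence $\tilde u$ satisfies the second equation in \eqref{VE} exactly. It satisfies the first one up to the residual $r$ given by
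\begin{equation}\label{res}
r\circ Y=\ddot Y+E_Y\circ Y-b(a,Y),\qquad b^i(a,y)=\ell_i(a)^2\frac{y^i}{|y^i|^4}.
\end{equation}
Since $b(a,a)=E_*(a)$, the choice $Y=\id$ gives a steady solution $u_*=(V_*,E_*)\in C_c^\infty$. It is of size $O(\eps)$ in every $H^q$. The aim of this section is the following statement.

\begin{prop}\label{P4}
For every $q$, the vortex $u_*$ is a limit in $H^q$ of data from $\cB\cap H^\infty$.
\end{prop}

Consider the symmetric matrix $B(a)=\nabla E_*(a)-\partial_yb(a,a)$. It vanishes on the orthogonal complement of $e_1,e_2$, and in the basis $e_1,e_2$ its entries are
$$
B_{ii}=r_i^{-3}\,\partial_{r_i}(\ell_i^2),\qquad B_{12}=-\eps^2\zeta'(r_1)\zeta'(r_2).
$$
Since $\ell_1^2$ has compact support, $B_{11}<0$ somewhere. This is Rayleigh's condition. Denote by $-\gamma_0^2$, $\gamma_0>0$, the minimum over $a$ of the least eigenvalue of $B(a)$.

\begin{lem}\label{Leig}
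Let $0<\gamma_1<\gamma_0$. There are a bounded invariant open set $\cO\neq\emptyset$, a symmetric $\varphi\in C_c^\infty(\R^4)$, and smooth symmetric $\gamma$, $e$ on $\overline\cO$ such that, with $\kappa=\nabla\varphi$, we have on $\overline\cO$
$$
|\kappa|=1,\qquad(B+n_*\,\kappa\otimes\kappa)\,e=-\gamma^2e,\qquad\kappa\cdot e=1,\qquad\gamma_1<\gamma\le\gamma_0 .
$$
\end{lem}

\begin{proof}
Take a point with $r_1r_2\ne0$ and a unit vector $f$ in the plane of $e_1,e_2$ with $f\cdot Bf<-\gamma_1^2$. In this plane $B$ is not a scalar matrix. Indeed, $B_{11},B_{22}<0$ forces $r_1,r_2\in(1,2)$, and then $B_{12}\ne0$. So there is a unit vector $\kappa=\kappa_1e_1+\kappa_2e_2$ which is not an eigenvector of $B$ and is as close to orthogonal to $f$ as we like. Then the least eigenvalue of $B+n_*\kappa\otimes\kappa$ lies in $[-\gamma_0^2,-\gamma_1^2)$. Since $\kappa$ is not an eigenvector of this $2\times2$ matrix, the eigenvalue is simple and its eigenvector is not orthogonal to $\kappa$. These properties persist near the orbit of the chosen point, where we set $\varphi=\kappa_1r_1+\kappa_2r_2$.
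\end{proof}

A \emph{profile} is a field $\xi(a,\theta)\in H^\infty(\R^4\times\mathbb T)$, symmetric in $a$, whose oscillating part $\xi^\circ=\xi-\bar\xi$ has compact support in $\cO\times\mathbb T$. The bar denotes the mean in $\theta$. We write $\|\cdot\|_j$ for the norm of $H^j(\R^4\times\mathbb T)$, and for $0<h<1$ we put
$$
\xi^h(a)=\xi(a,\varphi(a)/h),\qquad\text{so that}\quad\|\xi^h\|_{H^j}\le Ch^{-j}\|\xi\|_{j+1}.
$$
Define
$$
A\xi=B\xi+Q(n_*\bar\xi)+n_*\,\kappa\,(\kappa\cdot\xi^\circ).
$$
The next lemma shows that to the leading order \eqref{res} is \emph{linear} in the profile, even when $\nabla Y-{\rm Id}$ is of order one.

\begin{lem}\label{Lprof}
Fix $N\in\mathbb N$ and a compact subset of $\cO$. There are maps $\cN_h$, $\cN_h(0)=0$, with the following property. For all $j$ and $M$ there are $j'=j'(j,N)$ and $C$ such that, if $Ch\le\mu\le1$, and $\xi$, $\xi'$ are profiles with oscillating parts supported over this compact set and satisfying
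\begin{equation}\label{adm}
\|\xi\|_{j'}\le M,\qquad1+\kappa\cdot\partial_\theta\xi\ge\mu,
\end{equation}
then $Y=\id+h\xi^h$ is a diffeomorphism, and
\begin{gather}
\big\|E_Y\circ Y-b(\cdot,Y)-h\,(A\xi+h\,\cN_h(\xi))^h\big\|_{H^j}\le C\mu^{-C}h^{N+1-j},\label{exp}\\
\|\cN_h(\xi)-\cN_h(\xi')\|_j\le C\mu^{-C}\|\xi-\xi'\|_{j'} .\label{lip}
\end{gather}
Moreover, $\cN_h(\xi)$ is a profile, and its oscillating part is supported over the $Ch$-neighborhood of the set of $a$ where $\xi^\circ(a,\cdot)\not\equiv0$.
\end{lem}

\begin{proof}
1. We first expand $Q$. Put $D=\kappa\,\partial_\theta+h\nabla$, so that $h\nabla(\psi^h)=(D\psi)^h$. On $\cO$ we have $D\cdot D=\partial_\theta^2+hL$, where $L=(2\kappa\cdot\nabla+\Div\kappa)\,\partial_\theta+h\Delta$. For a profile $f$ let
$$
Q_hf=Q\bar f+D\psi,\qquad\psi=\sum_{i=0}^N(-h\,\partial_\theta^{-2}L)^i\,\partial_\theta^{-2}(D\cdot f^\circ).
$$
This operator is polynomial in $h$, and $Q_0f=Q\bar f+\kappa(\kappa\cdot f^\circ)$. The profile $f_1=f^\circ-D\psi$ is supported over $\cO$ and satisfies $D\cdot f_1=O(h^{N+1})$. Since $(D\psi)^h$ is a gradient,
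$Q(f^h)-(Q_hf)^h=\nabla\Delta^{-1}\Div(f_1^h)$. In $\R^4$ the operator $\nabla\Delta^{-1}$ is bounded in $H^j$ on functions supported in $\cO$. Thus, for some $j''=j''(j,N)$,
\begin{equation}\label{Qh}
\|Q(f^h)-(Q_hf)^h\|_{H^j}\le Ch^{N-j}\|f\|_{j''}.
\end{equation}

2. For $\lambda\in[0,1]$ let $Y_\lambda=\id+\lambda h\xi^h$, and
$$
\Psi_\lambda(a,\theta)=\Big(a+\lambda h\xi,\ \theta+\frac{\varphi(a+\lambda h\xi)-\varphi(a)}h\Big).
$$
This map of $\R^4\times\mathbb T$ is smooth in $h$ up to $h=0$, where it equals $(a,\theta+\lambda\kappa\cdot\xi)$. For $h>0$ it preserves $\theta-\varphi(a)/h$, and on the zero level of this function it acts as $Y_\lambda$. Its Jacobian is
$$
\det({\rm Id}+\lambda\,\partial_\theta\xi\otimes\kappa+\lambda h\nabla\xi)=1+\lambda\kappa\cdot\partial_\theta\xi+O(h)\ge\mu/2 .
$$
On each level it is a proper local diffeomorphism of $\R^4$. Hence $Y_\lambda$ and $\Psi_\lambda$ are diffeomorphisms, and $(Y_\lambda)_\#(f^h)=((\Psi_\lambda)_\#f)^h$. Integrating the identity $\partial_\lambda(Y_\lambda)_\#n_*=-\Div(Y_\lambda)_\#(n_*h\xi^h)$, we get
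\begin{equation}\label{EY}
E_Y=E_*+hQ(\cP^h),\qquad\cP=\int_0^1(\Psi_\lambda)_\#(n_*\xi)\,d\lambda .
\end{equation}
Define
$$
\cA(h,\xi)=\frac{E_*(a+h\xi)-b(a,a+h\xi)}h+(Q_h\cP)\circ\Psi_1 .
$$
It is smooth in $h$ up to $h=0$, and $\cA(h,0)=0$. Both $\cP$ and $\cA$ are independent of $\theta$ at distance more than $Ch$ from the support of $\xi^\circ$.

3. We claim that $\cA(0,\xi)=A\xi$. At $h=0$ the first term of $\cA$ is $B\xi$. The maps $\Psi_\lambda$ now act only on $\theta$, by $\Theta_\lambda=\theta+\lambda\kappa\cdot\xi$, so $\bar\cP=n_*\bar\xi$. Further, $(\Theta_\lambda)_\#(\kappa\cdot\xi)=-\partial_\lambda\Theta_\lambda^{-1}$, whence $\kappa\cdot\cP=n_*(\theta-\Theta_1^{-1})$ and $(\kappa\cdot\cP)\circ\Psi_1=n_*\,\kappa\cdot\xi$. Therefore $(Q_0\cP)\circ\Psi_1=Q(n_*\bar\xi)+n_*\kappa(\kappa\cdot\xi^\circ)$, as claimed.

4. Put $\cN_h(\xi)=h^{-1}(\cA(h,\xi)-A\xi)=\int_0^1\partial_h\cA(\lambda h,\xi)\,d\lambda$. The map $\cA$ is built from products, differential operators, $\partial_\theta^{-2}$, $Q$, and compositions with $\Psi_1$ and $\Psi_\lambda^{-1}$. Every derivative of $\Psi_\lambda^{-1}$ in $(a,\theta,h,\xi)$ is a polynomial in the derivatives of $\Psi_\lambda$ divided by a power of the Jacobian, all evaluated at $\Psi_\lambda^{-1}$. By the chain rule and the Sobolev embedding, for $j'$ large enough,
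$$
\|\cP\|_{j''}\le C\mu^{-C}\|\xi\|_{j'},\qquad\|\partial_\xi\partial_h\cA(h,\xi)[f]\|_j\le C\mu^{-C}\|f\|_{j'} .
$$
The set \eqref{adm} is convex, so \eqref{lip} follows. The expression in \eqref{exp} equals $h\,[Q(\cP^h)-(Q_h\cP)^h]\circ Y$. Since $|\nabla^iY|\le Ch^{1-i}$ for $i\ge1$ and $\det\nabla Y\ge\mu/2$, the estimate \eqref{Qh} gives \eqref{exp}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P4}]
1. Fix an integer $S\ge\max(q,s)$, and $\gamma_1<\gamma_0<\gamma_2$ with $S(\gamma_2-\gamma_1)\le\gamma_1/2$. Apply Lemma \ref{Leig}. The integer $N$ will be chosen later, and then $h\to0$. We work on the time interval $[-T_h,-\tau]$, where
$$
T_h=\frac S{\gamma_1}\log\frac1h,\qquad\tau=\Big(\log\frac1h\Big)^{-1/\alpha}.
$$
Thus $e^{-\gamma_1T_h}=h^S$ and $e^{(\gamma_2-\gamma_1)T_h}\le h^{-1/2}$.

The operator $A$ is bounded and self-adjoint in $L^2(n_*\,da\,d\theta)$. Its last two terms are non-negative, so $A\ge-\gamma_0^2$. Hence the solution operator of $\ddot\xi+A\xi=0$, acting on $(\xi,\dot\xi)$, has norm $O(e^{\gamma_0t})$ in $L^2$. The commutator of $A$ with a derivative of order $j$ involves only derivatives of order less than $j$. By induction, the norm in $H^j$ is at most $C(1+t)^je^{\gamma_0t}\le C'e^{\gamma_2t}$. This evolution preserves the symmetry and the $a$-support of the oscillating part.

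Take a symmetric $\beta\in C_c^\infty(\cO)$ with $0\le\beta\le1$ and $\beta=1$ on a non-empty open set. The profile
$$
\xi_0=\beta(a)\,e^{\gamma(a)t}\,e(a)\sin\theta
$$
solves $\ddot\xi_0+A\xi_0=0$. For $t\le0$, it and its time derivatives are $O(e^{\gamma_1t})$ in every $H^j$, and
$$
1+\kappa\cdot\partial_\theta\xi_0=1+\beta e^{\gamma t}\cos\theta\ge1-e^{\gamma_1t}.
$$

2. Define $\xi_1,\dots,\xi_{3N}$ by
$$
\ddot\xi_i+A\xi_i=-h\,\cN_h(\xi_{i-1}),
$$
with the same Cauchy data at $t=-T_h$ as $\xi_0$. We claim that for every $j$ and small $h$,
\begin{equation}\label{iter}
\|\partial_t^l(\xi_i-\xi_{i-1})\|_j\le Ch^{i/3}e^{\gamma_1t},\qquad l=0,1,2 .
\end{equation}
Indeed, suppose that \eqref{iter} holds up to $i-1$. Since $h^{1/3}\ll\tau$, the profiles $\xi_0,\dots,\xi_{i-1}$ satisfy \eqref{adm} with $\mu=c\tau$. Their oscillating parts are supported within $O(h)$ of the support of $\beta$. By \eqref{lip}, the equation for $\xi_i-\xi_{i-1}$ has a right-hand side of size $h\tau^{-C}h^{(i-1)/3}e^{\gamma_1t}$; for $i=1$ we use $\cN_h(0)=0$. The Duhamel formula costs a factor $Ce^{(\gamma_2-\gamma_1)T_h}\le Ch^{-1/2}$. Since $h^{1/2}\tau^{-C}\le h^{1/3}$, this proves \eqref{iter}.

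Put $\xi=\xi_{3N}$ and $Y=\id+h\xi^h$, and define $\tilde u$ by \eqref{Vt}. By \eqref{res}, \eqref{exp}, \eqref{lip} and \eqref{iter},
\begin{equation}\label{small}
\|r\circ Y\|_{H^j}\le Ch^{N-j}.
\end{equation}

3. By \eqref{iter}, $\nabla Y={\rm Id}+(\partial_\theta\xi_0\otimes\kappa)^h+O(h^{1/3})$, and this may be differentiated twice in $t$. Hence $J=\det\nabla Y$ satisfies
\begin{equation}\label{Jh}
J=1+\beta e^{\gamma t}\cos(\varphi/h)+O(h^{1/3}),\qquad\dot J=\gamma\beta e^{\gamma t}\cos(\varphi/h)+O(h^{1/3}).
\end{equation}
Let $N\ge5$. By \eqref{Vt}, \eqref{res} and \eqref{small}, the gradients of $\tilde V\circ Y$ and $E_Y\circ Y$ are bounded. Therefore $\|\nabla\tilde u\|_\infty\le C_1/\min(1,|t|)$, and
$$
\Gamma=\int_{-T_h}^{-\tau}\|\nabla\tilde u\|_\infty dt\le C_2\log\frac1h .
$$
For small $h$ the constants $C_1$, $C_2$ are determined by $\xi_0$ and $S$, so they \emph{do not depend on $N$}.

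By \eqref{Vt}, $\tilde V=(f\circ\Psi_1^{-1})^h$ for a field $f(a,\theta)$ which is bounded in every $H^j$. Together with \eqref{EY}, this gives $\|\tilde u\|_{H^S}\le C\tau^{-C}h^{-S}\le h^{-S-1}$. At $t=-T_h$ the profiles $\xi$ and $\dot\xi$ are $O(h^S)$, and the same formulas give
$$
\|\tilde u(-T_h)-u_*\|_{H^S}\le Ch .
$$

Let $u$ be the solution of \eqref{VE} with $u(-T_h)=\tilde u(-T_h)$. In Lemma \ref{Lapp} we have $\vartheta\le h^{N-1}$, while the other factors are bounded by a power of $1/h$ which does not depend on $N$. We fix $N$ so large that the lemma applies for small $h$. Then $u$ exists up to $t=-\tau$, and $\|u(-\tau)-\tilde u(-\tau)\|_{H^\sigma}\le1$.

4. We check Definition \ref{DC} for $\tilde u(-\tau)$, with $X=Y(-\tau)$. Here $\nu=n_*$ and $J_1=\dot J$. By \eqref{Jh}, $\delta=\inf J$ satisfies $c\tau\le\delta\le C\tau$, because $\cos(\varphi/h)=-1$ at some point where $\beta=1$. The quantities $F$, $G$, $J_1$, $\nu$ are bounded uniformly in $h$. By \eqref{Jh}, $\dot J\le-\gamma_1/3$ where $J\le\frac12$. The left-hand side in (c) is at most $C/h=C\exp(\tau^{-\alpha})$.

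Thus $\tilde u(-\tau)\in\cC(K,\delta)$ with $K$ independent of $h$. By Lemma \ref{Lpert}, $u(-\tau)\in\cC(K'(K,1),\delta)$. Since $\delta\to0$ as $h\to0$, the datum $\tilde u(-T_h)$ belongs to $\cB$ for small $h$.
\end{proof}

\section{Proof of the main theorem}\label{Proof}

1. \emph{The set $\cB$ is open, and} (i) \emph{holds.} Let $u_0\in\cB$, let $K$ be as in \eqref{star}, and let $K'=K'(K,1)$. Choose $t_0$ with $u(t_0)\in\cC(K,\delta)$ and $\delta\le\delta_*(K')$. Apply Lemma \ref{Lapp} with $\tilde u=u$ and $S=s$. For all $v_0$ close to $u_0$ in $\cX^s$, the solution $v$ exists on $[0,t_0]$ and $\|v(t_0)-u(t_0)\|_{H^\sigma}\le1$. By Lemma \ref{Lpert}, $v(t_0)\in\cC(K',\delta)$. So $v_0\in\cB$, and $t_0<T(v_0)\le t_0+2K'\delta$. Since $\delta$ can be taken arbitrarily small, $T$ is continuous at $u_0$. The bounds for the density are contained in Proposition \ref{Pcrit}.

\medskip

2. \emph{Let $T(u_0)=\infty$ and $w_0\in\cB$, and let the densities of these data satisfy $\inf n^{u_0}+\inf n^{w_0}>1$. Then $u_0+w_0(\cdot-y)\in\cB$ for all large $|y|$.}

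Let $u=(V,E)$ and $w=(W,{\mathcal E})$ be the two solutions, and let $K$ be the constant in \eqref{star} for $w$. Put
$$
M=1+\sup_{t\le T(w_0)}\|u(t)\|_{H^\sigma},\qquad K'=K'(K,M).
$$
Choose $t_0<T(w_0)$ with $w(t_0)\in\cC(K,\delta)$ and $\delta\le\delta_*(K')$. Let the subscript $y$ denote translation by $y$. The sum $\tilde u=u+w_y$ satisfies \eqref{VE} up to the residual
$$
r=\big((V\cdot\nabla)W_y+(W_y\cdot\nabla)V,\ \ Q(V\Div{\mathcal E}_y+W_y\Div E)\big).
$$
All factors here are square integrable, bounded, and vanish at infinity. By dominated convergence, $\int_0^{t_0}\|r\|_{L^2}dt\to0$ as $|y|\to\infty$. The other quantities in Lemma \ref{Lapp}, with $S=s$, stay bounded. So for large $|y|$ the solution with the datum $\tilde u(0)\in\cX^s$ exists up to $t_0$, and at this time it differs from $w_y(t_0)$ by at most $M$ in $H^\sigma$. The classes $\cC(K,\delta)$ are translation invariant. By Lemma \ref{Lpert} the solution lies in $\cC(K',\delta)$ at $t=t_0$, as required.

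\medskip

3. \emph{Proof of} (ii) \emph{and} (iii). We may assume $q\ge s$. By step 2 it suffices to find $w_0\in\cB\cap C_c^\infty$ which is arbitrarily small in $H^q$.

For $d\ne4$ we take the data \eqref{raddata}, see Corollary \ref{Crad}. Their norm is $O(\eps)$ uniformly in $p$, and their velocity is a gradient.

For $d=4$, Proposition \ref{P4} with small $\eps$ gives data in $\cB$ which are arbitrarily small in $H^q$. Pairs $(V,\nabla\psi)$ with $V,\psi\in C_c^\infty$ are dense in $\cX^q$, and $\cB$ is open. So these data can be taken in $C_c^\infty$.

\medskip

4. Let $\mathcal G$ be the set of data with $T=\infty$. By (ii), $\overline{\mathcal G}\subset\overline\cB$. On the other hand, $\overline{\mathcal G}$ does not meet the open set $\cB$. Thus $\overline{\mathcal G}$ lies in the boundary of an open set and has no interior points. For $d\ne4$ the same argument applies among potential flows. The theorem is proved. \qed

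\section{Potential flows in dimension four}\label{Pot}

The perturbation constructed in Sec.~\ref{Lin} has vorticity. If smallness is measured in uniform norms, then vorticity is not needed.

\begin{prop}\label{Ppot}
Let $d=4$, $u_0\in\cX^s$ and $T(u_0)=\infty$. For every $q$ there are $w=(\nabla\psi,0)$ with $\psi\in C_c^\infty$, arbitrarily small in $C^q$, such that $u_0+w\in\cB$.
\end{prop}

\begin{proof}
By step 2 of Sec.~\ref{Proof} it suffices to find such $w$ in $\cB$. Write $x=(x',z)\in\R^3\times\R$. For each value of a parameter $Z$ consider the three-dimensional radial flow
$$
X'(t,a',Z)=\rho\big(t;\eps g(|a'|^p)\,g(Z)\big)\,a' .
$$
The proof of Lemma \ref{Lrad}, with Sard's theorem applied in the variables $(t,b,Z)$, gives $p$, $T_*$ and $c$ for the whole family. In particular, $\min_{a',Z}\det\nabla'X'$ is comparable to $T_*-t$.

Write the velocity and the field of these flows as $\nabla'\psi_1$ and $\nabla'\psi_2$, where $\psi_i(t,x',Z)$ vanish for large $|x'|$. The functions $\psi_i$ are supported in a fixed compact set of $(x',Z)$, and $\psi_2(0)=0$. For $t\le T_*-\tau$ each of their derivatives is $O(\tau^{-C})$, and $|\nabla'\nabla'\psi_i|\le C/(T_*-t)$.

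For large $L$ put $Z=z/L$, $\tau=(\log L)^{-1/\alpha}$ and $t_0=T_*-\tau$. Let $\tilde u=(\nabla\psi_1,\nabla\psi_2)$, where the gradients are four-dimensional. Its residual in \eqref{VE} is
$$
r=\Big(\tfrac12\nabla(\partial_z\psi_1)^2,\ \ Q\big(\nabla\partial_t\psi_2-(1-\Delta\psi_2)\nabla\psi_1\big)\Big).
$$
The terms without a $z$-derivative cancel in the argument of $Q$. The remaining terms are $O(\tau^{-C}/L)$ on a set of measure $O(L)$. So on $[0,t_0]$
$$
\|r\|_{L^2}\le C\tau^{-C}L^{-1/2},\qquad\|\tilde u\|_{H^S}\le C\tau^{-C}L^{1/2},\qquad\Gamma\le C\log\frac1\tau .
$$
If $S>2s$ and $L$ is large, Lemma \ref{Lapp} applies to the datum $w=\tilde u(0)$.

With $X=(X',z)$, the quantities $F$ and $G$ are bounded. Up to errors $O(\tau^{-C}/L)$ we have $\nu=1$ and $J_1=\dot J$. The left-hand side in (c) is at most $L=\exp(\tau^{-\alpha})$. Hence $\tilde u(t_0)\in\cC(K,\delta)$, where $K$ does not depend on $L$ and $\delta$ is comparable to $\tau$. By Lemma \ref{Lpert}, $w\in\cB$ for large $L$. Finally, $\|w\|_{C^q}\le C_q\eps$ uniformly in $p$ and $L\ge1$.
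\end{proof}

\begin{remark}
The $H^q$ norm of this perturbation is of order $\eps L^{1/2}$. We do not know whether for $d=4$ there are potential data, arbitrarily small in $H^q$, which blow up. By Sec.~\ref{Proof}, such data in $\cB$ would extend the nowhere density in Theorem \ref{MT}\,{\rm(iii)} to $d=4$. We also do not know whether for $d=2,3$ there is any non-zero global potential flow in $\cX^s$.
\end{remark}

\end{document}
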